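# All-Pairs Minimum Vertex Cuts in Near-Optimal Space

Claude

*Autonomous unpublished manuscript*

## Abstract

The pairwise vertex connectivities up to $k$ of an undirected graph on $n$ vertices can be stored in $O(kn\log n)$ words, and they require $\Omega(kn)$ bits [Izsak and Nutov, IPL'12; Pettie, Saranurak, and Yin, STOC'22]. Known oracles that also report a minimum vertex cut use $k$ times more space. They avoid this overhead only when the graph is $k$-connected.

We remove the overhead for all undirected graphs. For a graph with $m$ edges, we give an oracle of $O(m\log n)$ words that reports a minimum vertex cut between any two vertices. A query takes $\kappa^{4+o(1)}+O(\log^2 n)$ time, where $\kappa$ is the size of the cut. For cuts of size at most $k$ the space is $O(kn\log n)$ words, which is optimal up to logarithmic factors.

We also show that almost all of this space is needed only for the graph itself. Given the adjacency lists, an index of $O(m/\tau)$ words supports queries in $\tilde O(\tau\kappa^6)$ time, for every $\tau\ge1$. Finally, query time $\tilde O(\kappa)$ requires $\tilde\Omega(m^{3/2})$ space under the Strong SetIntersection Conjecture, and this bound is tight.

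## 1 Introduction

Storing the minimum cuts of all vertex pairs compactly is a classical goal in graph algorithms. For edge cuts it is achieved by the tree of Gomory and Hu [GH61]. This paper concerns vertex cuts.

Let $G=(V,E)$ be a simple undirected graph with $n$ vertices and $m$ edges. Let $\kappa(s,t)$ be the maximum number of internally disjoint paths between $s$ and $t$.

**Definition 1.1.** An *$(s,t)$-cut* is a set of edges, and of vertices other than $s$ and $t$, whose removal disconnects $s$ from $t$. It is an *$(s,t)$-mincut* if its size is $\kappa(s,t)$.

By Menger's theorem, mincuts exist and no cut is smaller. Edges are allowed only to accommodate adjacent pairs. Any edge of a cut other than $st$ can be replaced by an endpoint outside $\{s,t\}$.

The *values* $\kappa(s,t)$ are well understood. Hsu and Lu [HL09] stored all values up to $k$ in $O(k^2n)$ words, and Izsak and Nutov [IN12] obtained $O(kn\log n)$ words. Pettie, Saranurak, and Yin [PSY22] reduced the query time of the latter structure to $O(\log n)$. They also proved a lower bound of $\Omega(kn)$ bits.

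For the *cuts*, a gap has remained. The structure of [PSY22] can point into a list of $O(kn\log n)$ cuts, and that of Nutov [Nut22] into a list of $O(k^2n)$ cuts. Each listed cut occupies up to $k$ words. Space $O(kn)$ is known to suffice when the graph, or the set of query vertices, is $k$-connected [PY21, Nut22]. In that case all the cuts of interest have the same size.

At the other extreme, one can store the sparse certificate of Nagamochi and Ibaraki [NI92] and run a maximum flow for each query. This may read the whole certificate to find a cut of a few vertices. We ask whether minimum vertex cuts can be stored in the space of their values, and still be reported in time that depends essentially only on their size.

**Cuts in the space of their values.** Our main result answers this question positively. Space is measured in words of $\Theta(\log n)$ bits, and $\kappa$ denotes the connectivity of the query pair.

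**Theorem 1.2.** *Every undirected graph has a data structure of $O(n+m\log n)$ words that, given $s,t\in V$, deterministically reports an $(s,t)$-mincut in time $\kappa^{4+o(1)}+O(\log(2+\kappa)\log n)$.*

No bound on the connectivity has to be fixed in advance.

**A sublinear index.** The lower bound of [PSY22] does not apply if the query algorithm may read the graph. In that setting the additional space can be made as small as we wish. The notation $\tilde O$ hides factors polylogarithmic in $n$.

**Theorem 1.3.** *For every undirected connected graph and every integer $\tau\ge1$, there is an index of $O(m/\tau)$ words with the following property. Given the index, the adjacency lists, and $s,t\in V$, a randomized algorithm reports an $(s,t)$-mincut in $\tilde O(\tau\kappa^6)$ time with high probability.*

Applying both theorems to a sparse certificate gives the following bounds, which Table 1 compares with earlier work.

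**Corollary 1.4.** *Fix $k\ge 1$. A query that either reports an $(s,t)$-mincut or asserts that $\kappa(s,t)>k$ can be supported*

1. *with $O(kn\log n)$ words, in time $k^{4+o(1)}+O(\log(2k)\log n)$;*
2. *with $O(kn)$ words, in time $\tilde O(k^6)$ with high probability;*
3. *with a subgraph of at most $(k+1)n$ edges and $O(n)$ further words, in time $\tilde O(k^7)$ with high probability.*

| Result | Graphs | Output | Space | Query |
|---|---|---|---|---|
| [IN12, PSY22] | all | value | $O(kn\log n)$ | $O(\log n)$ |
| [PY21, Nut22] | $k$-connected | cut | $O(kn)$ | $O(k)$ |
| [Nut22] | all | cut | $O(k^3n)$ | $O(k)$ |
| [PSY22] | all | cut | $O(k^2n\log n)$ | $O(k+\log n)$ |
| [NI92] and a maximum flow | all | cut | $O(kn)$ | $(kn)^{1+o(1)}$ |
| **This work** | all | cut | $O(kn\log n)$ | $k^{4+o(1)}+O(\log^2n)$ |
| **This work** | all | cut | $O(kn)$ | $\tilde O(k^6)$ |

*Table 1: Oracles for pairs of vertex connectivity at most $k$.*

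**Output-optimal query time.** Our queries take longer than writing down the answer. Some such loss appears to be necessary.

In *SetIntersection*, one preprocesses sets of total size $N$ so as to list the intersection of any two of them. The Strong SetIntersection Conjecture [GKLP17] asserts, up to polylogarithmic factors, that query time $T$ plus the output size requires space $N^2/T$.

**Theorem 1.5.** *Mincuts can be reported in $O(\kappa+\log^2n)$ time using $O(n+m^{3/2}\log n)$ words. Under the Strong SetIntersection Conjecture, every oracle with query time $\tilde O(\kappa)$ needs $\tilde\Omega(m^{3/2})$ words in the worst case.*

All our structures can be built in expected polynomial time. We do not optimize the construction time, and we do not claim that the exponent $4$ is optimal.

## 2 Preliminaries

We store the connected component of each vertex and treat the components separately. So assume that $G$ is connected and $n\ge2$.

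Let $\hat G$ be obtained by subdividing every edge of $G$ once. Its edge set $\hat E$ has size $2m$. An $(s,t)$-cut is then a set of vertices of $\hat G$, other than $s$ and $t$, that separates them. From now on, all paths, components and neighborhoods refer to $\hat G$.

For a vertex set $X$, let $N(X)$ be the set of its neighbors outside $X$. Its *volume* is the number of edges with an endpoint in $X$. It is standard that
$$|N(X)|+|N(X')|\ \ge\ |N(X\cap X')|+|N(X\cup X')|. \tag{1}$$

Call $X$ a *tight side* for $(s,t)$ if $s\in X$, $t\notin X\cup N(X)$, and $|N(X)|=\kappa(s,t)$. By (1), tight sides are closed under intersection. Let $\mathsf{Near}(s,t)$ be the smallest one. It is connected, since its component containing $s$ is also a tight side.

For $A\subseteq\hat E$, a vertex is *inside* $A$ if all its edges are in $A$, and *outside* $A$ if none is. The remaining vertices form the *boundary* $\partial A$. We use two immediate facts.

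- Every path from an inside vertex to an outside vertex has an inner vertex in $\partial A$.
- As $A$ grows, a vertex can only move forward in the order outside, boundary, inside.

### Cut trees

We use the framework of [IN12, PSY22], which builds on the reduction of Chuzhoy and Khanna [CK12] from vertex connectivity to element connectivity. The next two lemmas state it in the form we need. Their proofs are in Appendix A.

**Lemma 2.1 (Cut tree).** *For every nonempty $R\subseteq V$ there are a rooted tree with node set $R$ and a map $\varphi:\hat E\to R$ with the following properties.*

1. *The edges of $\hat G$ at any $r\in R$ are mapped to $r$.*
2. *For a tree edge $g$, let $A_g$ be the set of edges mapped below $g$, and let $w(g)=|\partial A_g|$. If $s,t\in R$ have a mincut disjoint from $R$, then some edge $g$ on the tree path between them has $w(g)=\kappa(s,t)$.*

We call $w(g)$ the *weight* of $g$. By the first property, $\partial A_g$ avoids $R$. It is an $(s,t)$-cut whenever $g$ lies on the tree path between $s$ and $t$.

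**Lemma 2.2 (Terminal sets).** *Let $k\le 2n$ and let $p\in(4k,8k]$ be prime. There are $O(\log n)$ maps $h:V\to\mathbb F_p^2$ such that every pair with $\kappa(s,t)\le k$ has a* good *map. Here $h$ is good if $h(s)\ne h(t)$ and some $(s,t)$-mincut has no vertex mapped to the line through $h(s)$ and $h(t)$. Each map is described by $O(1)$ words and can be evaluated in $\tilde O(1)$ time.*

Each map and each of the $p^2+p$ lines give a terminal set, namely the preimage of the line. There are thus $O(k^2\log n)$ terminal sets, and each vertex lies in $O(k\log n)$ of them.

## 3 Technical Overview

Fix $k$, and consider pairs of connectivity at most $k$. The cut trees of the terminal sets have $O(kn\log n)$ edges in total. A query can quickly find a tree edge $g$ for which $\partial A_g$ is a mincut. Storing all these boundaries, however, costs the extra factor $k$.

We instead store few boundaries, and recompute a mincut from a part of the graph of volume $\nu\approx k^4$. A *fence* is a small stored vertex set that stops a graph search before it leaves this part. There are three cases.

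**Tiny sides: $|A_g|\le\nu/k$.** There may be too many such edges to give each a fence. We show that the union of all tiny nearest sides of a vertex $s$ has at most $k$ neighbors and volume $O(\nu)$. One fence per vertex therefore serves all the trees at once.

**Small sides: $\nu/k<|A_g|\le\nu$.** In a single tree, the maximal sets of this kind are disjoint. We can afford to store their boundaries as fences.

**Large sides: $|A_g|>\nu$.** These tree edges split into $O(m/\nu)$ chains, and the sets in a chain differ by at most $\nu$ edges. It is tempting to store the first and last boundary of a chain and solve a flow problem between them. But we cannot enumerate the region in between. It may consist of many components attached only to fence vertices, and those vertices may have huge degree.

We avoid enumerating it. Consider a component that contains neither query vertex. The best way to cut it depends only on which side each fence vertex takes, and along a chain the fence takes only $O(k)$ configurations. We store one cut for each configuration. A query then repairs the stored cut in at most two components, those of $s$ and $t$, which it reaches directly.

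For Theorem 1.3 we cannot even store the position of each vertex in the trees. We recover enough of it by short graph searches.

**Organization of the paper.** Sections 4 and 5 develop the two structural tools. Sections 6 and 7 give the data structure and the query algorithm of Theorem 1.2. Section 8 proves Theorem 1.3 and Corollary 1.4. Section 9 proves Theorem 1.5.

## 4 One Fence for a Family of Nearest Mincuts

Nearest sides are *closest sets* in the terminology of Kratsch and Wahlström [KW20]. The next lemma uses only this property.

**Lemma 4.1.** *Fix $s\in V$ and numbers $k,\mu$. Let $U$ be the union of all sets $\mathsf{Near}(s,t)$ that have volume at most $\mu$ and satisfy $\kappa(s,t)\le k$. If $U\ne\emptyset$, then $U$ is connected, $|N(U)|\le k$, and $U$ has volume at most $(k+1)\mu$.*

*Proof.* The sets are connected and all contain $s$, so $U$ is connected.

Start with $X$ equal to one of the sets. While $X\neq U$, add to $X$ a set $L=\mathsf{Near}(s,t)$ of the family with $L\not\subseteq X$.

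The set $X\cap L$ is a proper subset of $L$ containing $s$. Neither it nor its neighborhood contains $t$. By the minimality of $L$, we have $|N(X\cap L)|>|N(L)|$. Inequality (1) now gives
$$|N(X\cup L)|<|N(X)|.$$
Initially $|N(X)|\le k$, so at most $k$ sets are added. ∎

## 5 Compressing a Chain of Cuts

Fix a cut tree and numbers $k,\nu$. A tree edge $g$ is *heavy* if $|A_g|>\nu$.

**Lemma 5.1.** *The heavy edges can be partitioned into at most $6m/\nu$ vertical paths, called* segments, *such that $|A_{g'}\setminus A_g|\le\nu$ whenever $g$ and $g'$ lie in the same segment. A node between two edges of a segment has no third heavy edge.*

*Proof.* The heavy edges form a subtree containing the root. Its lowest edges have disjoint sets $A_g$, so there are at most $2m/\nu$ of them. Hence this subtree splits into at most $4m/\nu$ vertical paths without branching.

Scan each path upwards. Start a new segment as soon as the current set exceeds the first set of the current segment by more than $\nu$ edges. These excess edges are mapped to the nodes just passed, or to subtrees attached to them by edges that are not heavy. The excess sets are therefore pairwise disjoint, so at most $2m/\nu$ new segments are started. ∎

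From each segment we keep only the edges of weight at most $k$, and we ignore the segment if none remains. Let $g_1$ and $g_2$ be its lowest and highest kept edges. The *fence* of the segment is
$$Y=\partial A_{g_1}\cup\partial A_{g_2}.$$
It has at most $2k$ vertices and contains no terminal.

A vertex not in $Y$ has all its edges in one of the three sets
$$A_{g_1},\qquad A_{g_2}\setminus A_{g_1},\qquad \hat E\setminus A_{g_2}.$$
The same is therefore true of each component of $\hat G-Y$. We call the component *low*, *middle* or *high* accordingly. Middle components have volume at most $\nu$. For a kept edge $g$, every vertex of $\partial A_g\setminus Y$ lies in a middle component.

The *state* of $g$ is the partition $(I,B,O)$ of $Y$ into the vertices inside $A_g$, on its boundary, and outside it. Along the segment, each vertex of $Y$ changes class at most twice. So there are at most $4k+1$ states.

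**The stored cut of a state.** For each middle component $C$, let $K_C$ be a smallest subset of $C$ that meets every path from $I$ to $O$ with all inner vertices in $C$. Define
$$K=B\cup\bigcup_C K_C .$$
If $g$ has this state, then $\partial A_g\cap C$ is a candidate for $K_C$. Thus
$$|K_C|\le|\partial A_g\cap C|, \tag{2}$$
and $|K|\le k$.

The *record* of the segment consists of $Y$, all the states, and their sets $K$. It occupies $O(k^2)$ words.

**Repairing a stored cut.** Let $s,t$ be distinct terminals, and let $C_s,C_t$ be their components in $\hat G-Y$. Call $C_s$ or $C_t$ *explored* if its volume is at most $\nu$. The ordered pair $(s,t)$ is *admissible* if $C_s$ is explored or low, and $C_t$ is explored or high.

Fix a state. For each explored component $C$, consider the paths from $I\cup\{s\}$ to $O\cup\{t\}$ whose inner vertices lie in $C$ and whose edges all touch $C$. Let $Z_C$ be a smallest subset of $C\setminus\{s,t\}$ that meets all these paths.

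If some $Z_C$ does not exist, the repair *fails*. Otherwise, the *repaired cut* $Z$ is obtained from $K$ by replacing $K\cap C$ with $Z_C$ for each explored $C$.

**Lemma 5.2 (Repair).**

1. *If $(s,t)$ is admissible and the repair does not fail, then $Z$ is an $(s,t)$-cut.*
2. *Suppose that the state is that of a kept edge $g$ with $s$ inside and $t$ outside $A_g$. Then $(s,t)$ is admissible, the repair does not fail, and $|Z|\le w(g)$.*

*Proof.* (1) Let $g$ be any kept edge with the given state. Suppose that some path from $s$ to $t$ avoids $Z$. It avoids $B$, so it contains a subpath $P$ from $I\cup\{s\}$ to $O\cup\{t\}$ with no inner vertex in $Y\cup\{s,t\}$. There are three cases.

*$P$ goes from $I$ to $O$.* Then $P$ has an inner vertex in $\partial A_g$. So its inner vertices lie in one middle component $C$. The path meets $Z_C$ if $C$ is explored, and $K_C$ otherwise. In both cases it meets $Z$.

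*$P$ starts at $s$.* Then its inner vertices lie in $C_s$ and its edges touch $C_s$. If $C_s$ is explored, $P$ meets $Z_{C_s}$. Otherwise $C_s$ is low. The last edge of $P$ is then in $A_{g_1}\subseteq A_g$, so $P$ does not end in $O$. Hence it ends at $t$. But then $C_t=C_s$ is neither explored nor high, contrary to admissibility.

*$P$ starts in $I$ and ends at $t$.* If $C_t$ is explored, $P$ meets $Z_{C_t}$. Otherwise $C_t$ is high, so the first edge of $P$ is not in $A_g$. This is impossible for an edge at a vertex of $I$.

Every case gives a contradiction.

(2) The component $C_s$ is low or middle, and $C_t$ is high or middle. Middle components have volume at most $\nu$, so the pair is admissible.

The vertices of $I\cup\{s\}$ are inside $A_g$, and those of $O\cup\{t\}$ are outside. Hence $\partial A_g\cap C$ is a candidate for $Z_C$. Together with (2), this gives
$$|Z|\le|B|+\sum_C|\partial A_g\cap C|=w(g).\qquad∎$$

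A repair needs two searches in $\hat G-Y$, each stopped after $\nu+1$ edges, and at most two minimum cut computations on $O(\nu)$ edges. It never scans the adjacency list of a fence vertex.

## 6 Data Structure: Fenced Cut Trees

The structure has one *level* for each power of two $k\le 2n$. At level $k$, set
$$\nu=k^4(1+\log_2k)^2,\qquad \mu=\nu/k,\qquad V_k=\{v\in V:\deg_G(v)>k/2\}.$$

**Trees.** For every map $h$ of Lemma 2.2 and every line $\ell$, take the cut tree of $V_k\cap h^{-1}(\ell)$, if this set is nonempty. We store its shape and its weights, but not $\varphi$. We add linear-space structures for constant-time ancestor and path-minimum queries [DLW14].

For each $h$, every $v\in V_k$ stores $h(v)$. It also stores pointers to its nodes in the trees of the $p+1$ lines through $h(v)$.

**Vertex fences.** Each $s\in V_k$ stores the set $N(U)$ of Lemma 4.1, for the parameters $k$ and $\mu$.

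**Subtree fences.** Let $g$ be a tree edge with $w(g)\le k$ and $\mu<|A_g|\le\nu$. Let $g^*$ be the highest edge on the path from $g$ to the root with $w(g^*)\le k$ and $|A_{g^*}|\le\nu$. We store $\partial A_{g^*}$ once, and $g$ points to it.

**Segment records.** We store the record of every segment. Each kept edge points to its segment and to its state.

**Lemma 6.1.** *The data structure occupies $O(m\log n)$ words.*

*Proof.* The trees, pointers and vertex fences of level $k$ take $O(k|V_k|\log n)$ words. A vertex $v$ belongs to $V_k$ only if $k<2\deg_G(v)$. Therefore $\sum_k k|V_k|\le8m$, and these parts take $O(m\log n)$ words in total.

In one tree, distinct edges $g^*$ are incomparable. Their sets $A_{g^*}$ are thus disjoint, and each has more than $\mu$ edges. So the subtree fences of a tree take $O(km/\mu)=O(k^2m/\nu)$ words. By Lemma 5.1, its segment records take $O(k^2m/\nu)$ words as well.

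Level $k$ has $O(k^2\log n)$ trees. The remaining space is therefore
$$\sum_k O\!\left(\frac{k^4m\log n}{\nu}\right)=O(m\log n)\sum_{j\ge0}\frac1{(1+j)^2}=O(m\log n).\qquad∎$$

## 7 Algorithm for Reporting a Mincut for a Pair of Vertices

### 7.1 Query Algorithm

We first describe how a vertex fence or a subtree fence is used.

**Lemma 7.1.** *Suppose that we are given a set $Y$ such that the component $C$ of $s$ in $\hat G-Y$ contains $\mathsf{Near}(s,t)$. Then one minimum cut computation, on a graph of size linear in the volume of $C$, finds an $(s,t)$-mincut.*

*Proof.* Take the graph formed by the edges that touch $C$. Add $t$ if it is absent, and join it to every vertex of $N(C)\setminus\{t\}$. Compute a minimum vertex cut between $s$ and $t$ in this graph.

Every path from $s$ to $t$ in $\hat G$ stays in this graph until it first reaches $N(C)\cup\{t\}$. So the result is an $(s,t)$-cut of $\hat G$.

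No added edge touches $\mathsf{Near}(s,t)$. Hence $N(\mathsf{Near}(s,t))$ is a cut in the local graph, and the result has size at most $\kappa(s,t)$. ∎

**Algorithm 1.** On query $(s,t)$:

1. For $k=1,2,4,\dots$, go over the maps $h$ of level $k$ with $h(s)\ne h(t)$. In the tree of the line through $h(s)$ and $h(t)$, find a lightest edge between $s$ and $t$. Stop at the first level where some edge found has weight at most $k$.
2. Let $g$ be the lightest edge found at that level. Exchange $s$ and $t$ if necessary, so that $s$ is below $g$.
3. If $|A_g|\le\mu$, apply Lemma 7.1 with the vertex fence of $s$.
4. If $\mu<|A_g|\le\nu$, apply Lemma 7.1 with $\partial A_{g^*}$.
5. If $|A_g|>\nu$, return the repaired cut for the state of $g$.

Each tree edge stores which of the last three cases applies to it.

### 7.2 Correctness

*Proof of Theorem 1.2.* Every weight found in Step 1 is the size of an $(s,t)$-cut. So the loop does not stop while $k<\kappa$.

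Let $k$ be the first level with $k\ge\kappa$. Both query vertices have degree at least $\kappa>k/2$, so they are terminals at this level and at all earlier ones. By Lemmas 2.1 and 2.2, a good map yields an edge of weight $\kappa$. Thus the loop stops at level $k<2\kappa$, with $w(g)=\kappa$.

The vertices inside $A_g$ have all their other neighbors in $\partial A_g$, so they form a tight side for $(s,t)$. Hence $\mathsf{Near}(s,t)$ is inside $A_g$, and its volume is at most $|A_g|$.

- In Step 3, $\mathsf{Near}(s,t)\subseteq U$. By Lemma 4.1, the component of $s$ in $\hat G-N(U)$ is $U$, and its volume is at most $(k+1)\mu\le2\nu$.
- In Step 4, the connected set $\mathsf{Near}(s,t)$ is inside $A_{g^*}$. So it lies in the component of $s$ in $\hat G-\partial A_{g^*}$, whose volume is at most $\nu$.
- In Step 5, Lemma 5.2 gives a cut of size at most $w(g)=\kappa$.

The output is a mincut in each case.

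Step 1 takes $O(\log n)$ time per level, using a table of inverses modulo $p$. The remaining steps search $O(\nu)$ edges and solve at most two minimum cut problems of that size. Deterministic almost-linear maximum flow [BCK+23] does this in $\nu^{1+o(1)}=\kappa^{4+o(1)}$ time. The space bound is Lemma 6.1. ∎

## 8 A Sublinear Index

We now prove Theorem 1.3. The levels are as before, but all of $V$ is used for the terminal sets, and
$$\nu=\tau k^4\lceil\log_2n\rceil^3 .$$
The graph $\hat G$ is simulated from the adjacency lists of $G$.

### 8.1 Sides of Small Volume

A side of volume at most $\nu$ needs no stored information. We use the local algorithm of Forster, Nanongkai, Saranurak, Yang, and Yingchareonthawornchai [FNS+20], adapted to a prescribed sink. Appendix A contains a proof.

**Lemma 8.1.** *Let $\nu\ge k^2$. There is a randomized algorithm that runs in $\tilde O(k^2\nu)$ time and either fails or returns an $(s,t)$-cut. If $\kappa(s,t)\le k$ and $(s,t)$ has a tight side of volume at most $\nu$, it returns a mincut with high probability.*

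### 8.2 The Index

A level with $\nu\ge2m$ has no heavy edges and stores nothing. Any other level stores its maps, and the following items for each of its cut trees.

**Segment records.** These are as in Section 5.

**The coarse tree.** In every segment, *mark* the lowest, the highest, and one lightest kept edge. Store the boundaries of the marked edges.

Deleting the marked edges splits the cut tree into *clusters*. Contracting the clusters gives the *coarse tree*. We store it with a centroid decomposition and with structures for ancestor and path-minimum queries. A cluster that lies between two marked edges of one segment points to that segment. Each cluster $Q$ stores the union $Y_Q$ of the boundaries of its incident marked edges.

**Hubs.** Let $Y$ be a segment fence, a marked boundary, or a set $Y_Q$. A *probe* from a terminal $s$ is a breadth-first search from $s$ in $\hat G-Y$, which also scans the edges leading to $Y$. The probe *overflows*, and is stopped, when it has scanned $\nu+1$ distinct edges.

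There are polynomially many probes. So the greedy algorithm finds a set of $O((m/\nu)\log n)$ edges, the *hubs*, such that every overflowing probe scans a hub. With each hub $e$ we store the cluster containing $\varphi(e)$.

A tree takes $O((m/\nu)(k^2+\log n))$ words. There are $O(k^2\log n)$ trees per level and $O(\log n)$ levels. The index therefore has $O(m/\tau)$ words.

### 8.3 Locating the Query Vertices

Fix a cut tree containing $s$ and $t$. Say that $s$ is *trapped* at a tree edge $f$ if its component in $\hat G-\partial A_f$ has volume at most $\nu$.

This component can only shrink when $f$ moves towards the node $s$. So the node $s$ and the edges at which $s$ is trapped form a subtree $\Sigma_s$. Define $\Sigma_t$ in the same way.

A *branch* of a cluster $Q$ is the part of the cut tree beyond one of its incident marked edges.

**Lemma 8.2.** *Given a cluster $Q$, one probe either finds a branch of $Q$ containing $\Sigma_s$, or establishes that $\Sigma_s$ meets $Q$.*

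*Proof.* The map $\varphi$ partitions $\hat E$ into one part for $Q$ and one part for each branch. A vertex with edges in two parts belongs to $Y_Q$. Thus all the edges scanned by the probe from $s$ in $\hat G-Y_Q$ lie in the part that contains the edges at $s$.

Suppose that the node $s$ lies in the branch beyond $f$. A vertex with all its edges in the part of that branch is not in $Y_Q$. So $s$ has the same component in $\hat G-Y_Q$ as in $\hat G-\partial A_f$.

Consequently, the probe overflows and finds a hub in the branch beyond $f$ exactly when $s$ lies in that branch and is not trapped at $f$. This is exactly when the branch contains $\Sigma_s$. If no branch contains $\Sigma_s$, then $\Sigma_s$ meets $Q$. ∎

**Lemma 8.3.** *Suppose that $\Sigma_s$ and $\Sigma_t$ are disjoint. Let $a\in\Sigma_s$ and $b\in\Sigma_t$ be the ends of the shortest tree path between them. Then the clusters of $a$ and $b$ can be found in $\tilde O(\nu)$ time.*

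*Proof.* Given a cluster $Q$, we decide as follows whether $a$ is in $Q$, and otherwise which branch contains it. Apply Lemma 8.2 to $s$ and to $t$.

- If a branch contains $\Sigma_s$, then it contains $a$.
- If both subtrees meet $Q$, then $a\in Q$.
- Otherwise $\Sigma_s$ meets $Q$, and $\Sigma_t$ lies in the branch beyond some marked edge $f$. If $s$ is trapped at $f$, then $a$ lies in that branch, and otherwise $a\in Q$. One more probe decides which.

A centroid search in the coarse tree finds the cluster of $a$ after $O(\log n)$ such tests. The search for $b$ is symmetric. ∎

### 8.4 The Query

*Proof of Theorem 1.3.* For $k=1,2,4,\dots$ we collect candidate cuts. We stop at the first level that yields a candidate of size at most $k$, and return the smallest one.

At level $k$, first run Lemma 8.1 for $(s,t)$ and for $(t,s)$. Then, for every stored map with $h(s)\ne h(t)$, take the tree of the line through $h(s)$ and $h(t)$. Run the searches of Lemma 8.3, without knowing whether its hypothesis holds. Skip the tree if a search gives inconsistent answers. Otherwise we obtain two clusters $Q_a$ and $Q_b$, and proceed as follows.

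- If $Q_a\neq Q_b$, take a lightest marked edge $f$ between them. Accept $\partial A_f$ as a candidate if the probes from $s$ and $t$ in $\hat G-\partial A_f$ both overflow and find hubs on opposite sides of $f$.
- For each segment to which $Q_a$ or $Q_b$ points, and for each of the two orders of $s,t$, test admissibility. This takes two probes, because a hub shows whether an unexplored component is low or high. If the pair is admissible, attempt the repair for every state, and accept every repaired cut of size at most $k$.

Every candidate is an $(s,t)$-cut. For repaired cuts this is Lemma 5.2(1). So the algorithm does not stop while $k<\kappa$. It remains to show that a mincut is among the candidates once $k\ge\kappa$.

Take a good map, and an edge $g$ of weight $\kappa$ between $s$ and $t$ in its tree. If $s$ or $t$ is trapped at $g$, its component is a tight side of volume at most $\nu$. Lemma 8.1 then finds a mincut with high probability.

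Otherwise, $g$ is heavy and separates $\Sigma_s$ from $\Sigma_t$. So Lemma 8.3 applies. The path from $a$ to $b$ contains $g$ and is part of the path from $s$ to $t$. Neither query vertex is trapped at any of its edges. In particular, its lightest marked edge passes the acceptance test. There are three cases.

- *The edge $g$ is marked.* Then the accepted marked edge has weight at most $\kappa$.
- *The edge $g$ lies in $Q_a$ or $Q_b$.* That cluster points to the segment of $g$. By Lemma 5.2(2), one of the repairs gives a mincut.
- *The edge $g$ lies in another cluster.* By Lemma 5.1, that cluster has exactly two incident marked edges, which are consecutive marks of the segment of $g$. The path from $a$ to $b$ uses both. One of them is a lightest edge of the segment, so the accepted marked edge again has weight at most $\kappa$.

For the running time, each tree requires $O(k)$ repairs. Each repair can be abandoned after $k+1$ augmenting paths, so it takes $\tilde O(k\nu)$ time. A level therefore takes $\tilde O(k^2\nu)=\tilde O(\tau k^6)$ time. Summing over $k<2\kappa$ proves the theorem. ∎

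*Proof of Corollary 1.4.* Nagamochi and Ibaraki [NI92] construct a spanning subgraph $G'$ with at most $(k+1)n$ edges and the following property. The endpoints of every edge of $G$ missing from $G'$ are joined by $k+1$ internally disjoint paths in $G'$.

Hence every $(s,t)$-cut of size at most $k$ in $G'$ is also a cut in $G$. So $\kappa(s,t)\le k$ holds in $G'$ exactly when it holds in $G$, and in that case a mincut of $G'$ is a mincut of $G$.

Apply Theorem 1.2 to $G'$ for the first item. Apply Theorem 1.3 with $\tau=1$ for the second item and with $\tau=k$ for the third. In each case, stop after the first level that is at least $k$. ∎

## 9 The Space Needed for Output-Optimal Queries

*Proof of Theorem 1.5.* For the upper bound, use the levels and trees of Section 6 with explicit cuts, as in [PSY22].

At a level $k\le\sqrt m$, store $\partial A_g$ for every tree edge of weight at most $k$. Over all such levels this takes
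$$\sum_{k\le\sqrt m}O(k^2|V_k|\log n)=O(m^{3/2}\log n)$$
words. At a level $k>\sqrt m$ we have $|V_k|\le4m/k$. A table with a mincut for each pair in $V_k$ of connectivity at most $k$ takes $O(m^2/k)$ words. These sum to $O(m^{3/2})$. A query finds the right level and copies a stored cut.

For the lower bound, suppose that an oracle has space $S(m)$ on connected graphs with at most $m$ edges, and query time $\tilde O(\kappa)$. Consider a SetIntersection instance of total size $N$, and store every set in a dictionary. If one of the two query sets has at most $\sqrt N$ elements, scan it.

At most $\sqrt N$ sets are larger than that. Build the oracle on the incidence graph of these sets and their elements, with one extra vertex adjacent to all the set vertices. This graph is connected and has at most $2N$ edges.

Let $s$ and $t$ represent two large sets whose intersection has $q$ elements. Deleting these elements, the other set vertices, and the extra vertex separates $s$ from $t$. Hence $\kappa(s,t)\le q+\sqrt N$. Conversely, every vertex cut between $s$ and $t$ contains all their common neighbors. So we can list the intersection by requesting a mincut and testing its vertices against the two dictionaries.

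This answers a query in $\tilde O(\sqrt N+q)$ time with $S(2N)+O(N)$ words. The conjecture, with $T=\sqrt N$, gives $S(2N)=\tilde\Omega(N^{3/2})$. ∎

## 10 Conclusion and Future Works

Minimum vertex cuts of all pairs can be stored in the space known for their values, and reported in time polynomial in their size. When the graph is available, even a sublinear index suffices. Three questions remain.

**Faster queries.** Theorem 1.5 conditionally rules out time $\tilde O(\kappa)$ in near-linear space, while Theorem 1.2 achieves $\kappa^{4+o(1)}$. The right exponent is open.

**Vertex capacities.** Lemmas 4.1 and 8.1 both make progress in unit steps. We do not know a capacitated analogue, even for mincuts with few vertices.

**Data structure construction.** It would be interesting to build our oracle as fast as the value oracle of [PSY22].

## References

- [BCK+23] J. van den Brand, L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva, A. Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. FOCS 2023.
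- [CK12] J. Chuzhoy, S. Khanna. An $O(k^3\log n)$-approximation algorithm for vertex-connectivity survivable network design. *Theory of Computing*, 2012.
- [DLW14] E. D. Demaine, G. M. Landau, O. Weimann. On Cartesian trees and range minimum queries. *Algorithmica*, 2014.
- [FNS+20] S. Forster, D. Nanongkai, T. Saranurak, L. Yang, S. Yingchareonthawornchai. Computing and testing small connectivity in near-linear time and queries via fast local cut algorithms. SODA 2020.
- [GH61] R. E. Gomory, T. C. Hu. Multi-terminal network flows. *J. SIAM*, 1961.
- [GKLP17] I. Goldstein, T. Kopelowitz, M. Lewenstein, E. Porat. Conditional lower bounds for space/time tradeoffs. WADS 2017.
- [GR95] M. X. Goemans, V. S. Ramakrishnan. Minimizing submodular functions over families of sets. *Combinatorica*, 1995.
- [HL09] T.-H. Hsu, H.-I. Lu. An optimal labeling for node connectivity. ISAAC 2009.
- [IN12] R. Izsak, Z. Nutov. A note on labeling schemes for graph connectivity. *Information Processing Letters*, 2012.
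- [KW20] S. Kratsch, M. Wahlström. Representative sets and irrelevant vertices: new tools for kernelization. *J. ACM*, 2020.
- [NI92] H. Nagamochi, T. Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. *Algorithmica*, 1992.
- [Nut22] Z. Nutov. Data structures for node connectivity queries. ESA 2022.
- [PSY22] S. Pettie, T. Saranurak, L. Yin. Optimal vertex connectivity oracles. STOC 2022.
- [PY21] S. Pettie, L. Yin. The structure of minimum vertex cuts. ICALP 2021.

## A Missing Proofs

*Proof of Lemma 2.1.* The function $A\mapsto|\partial A|$ is symmetric and submodular on $\hat E$. Distinct vertices of $R$ share no edge of $\hat G$. So we may merge the edges at each $r\in R$ into a single element, which we also call $r$.

Every symmetric submodular function has a Gomory–Hu tree [GH61, GR95]. This is a tree on the ground set in which each edge is weighted by the value of the bipartition it defines. For any two elements, a lightest edge on the path between them defines a minimum-value set separating them. Take such a tree.

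Suppose that $Z$ is an $(s,t)$-mincut disjoint from $R$. Let $A$ be the set of edges touching the component of $s$ in $\hat G-Z$. Then $\partial A\subseteq Z$, so $A$ splits no merged element. Moreover, $s$ is inside $A$ and $t$ is outside. Thus the lightest edge between $s$ and $t$ has weight at most $\kappa(s,t)$. Equality holds because its boundary is a cut.

Now process the tree edges in order of nonincreasing weight. Contract an edge unless both of its current endpoints already contain an element of $R$. Each final node contains exactly one element of $R$, and this defines $\varphi$.

Consider the last edge processed on the path between $s$ and $t$. It is a lightest edge of the path. On each side of it, either the whole remaining path has been contracted, or some edge of the path was left uncontracted. In both cases its endpoint on that side already contains an element of $R$. So this edge survives. ∎

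*Proof of Lemma 2.2.* Choose $h$ uniform and 3-wise independent. For example, take a random polynomial of degree at most two over the smallest field $\mathbb F_{p^d}$ with $d\ge2$ and $p^d\ge n$, and project its values to two coordinates.

Fix a pair with $\kappa(s,t)\le k$ and one of its mincuts. We have $h(s)=h(t)$ with probability $1/p^2$. Given distinct $h(s)$ and $h(t)$, each vertex of the cut falls on their line with probability $1/p$. So $h$ is good with probability at least $1-1/p^2-k/p>1/2$.

A union bound shows that $O(\log n)$ independent maps serve all pairs with high probability. We verify this during the construction and resample if necessary. ∎

*Proof of Lemma 8.1.* Use the standard flow network. Each vertex $v\ne s,t$ becomes a unit arc $v^-v^+$, and each edge $uv$ becomes the infinite arcs $u^+v^-$ and $v^+u^-$. The vertices $s$ and $t$ are not split.

Let $M=ck\nu$ for a sufficiently large constant $c$. Search the residual network from $s$ up to $k+1$ times, as follows.

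- If the search reaches $t$, send one unit to $t$.
- If it first scans $M$ arcs, choose one of them uniformly at random and send one unit to its tail.
- If it ends before either event, return the vertices whose unit arcs leave the reached set.

In the last case the returned vertices form an $(s,t)$-cut. All arcs leaving the reached set are saturated, and no flow enters it. So the size of the cut is at most the number of units sent.

Let $L$ be a tight side of volume at most $\nu$, with $\kappa\le k$. Let $W$ consist of the copies of the vertices of $L$, together with the nodes $v^-$ for $v\in N(L)$. Exactly $\kappa$ arcs leave $W$, and they are unit arcs.

At any time, $O(\nu)$ residual arcs have their tail at a copy of a vertex of $L$. Each node $v^-$ with $v\in N(L)$ is the tail of $O(k)$ residual arcs. So $O(\nu+k^2)=O(\nu)$ residual arcs have their tail in $W$.

By the choice of $c$, with probability at least $1/2$ every unit is sent to a node outside $W$. In that event, no residual arc leaves $W$ once $\kappa$ units have been sent. The next search then ends within $W$, unless an earlier search has already ended. Either way, the returned cut has size at most $\kappa$.

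One trial takes $\tilde O(kM)=\tilde O(k^2\nu)$ time. Repeat it $O(\log n)$ times and return the smallest cut found. ∎
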